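\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Deviation phenomena below the boundary for self affine Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ergodic integrals on the pattern space of a self-affine Delone set are governed by the action of the self-affinity on cohomology, up to an error of the size of the boundary of the averaging set. We reduce this error by a power, uniformly over the pattern space, when the boundary is positively curved. The result holds for every expanding matrix $A$ if the set is a Meyer set, and for every set if $\det A$ exceeds the spectral radius of $A$ raised to the golden ratio. In mean square we obtain the optimal error exponent, with neither hypothesis. An example shows that this exponent cannot be attained uniformly, and that for self-similar Meyer sets our uniform exponent is within $1/8$ of the best possible in every dimension.
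\end{abstract}

\maketitle

\section{Introduction}
Delone sets are the standard models for the atomic positions of a quasicrystal. Quantities such as the density of a patch or the autocorrelation are averages over large regions, that is, ergodic averages for the translation action on the pattern space. The speed at which these averages converge measures how evenly the set is spread.

For self-affine sets, Schmieding and Trevi\~no \cite{ST} showed that this speed is dictated by the eigenvalues of the self-affinity on the top cohomology of the pattern space. Their description stops at the size of the boundary of the averaging set. For cubes it has to stop there. The Gauss circle problem suggests that a curved boundary should cost much less.

In this paper we go below the boundary for curved averaging sets. The main case of interest is that of an expansion whose eigenvalues have different moduli. The supertiles are then long and thin, and from inside them most pieces of the boundary look nearly parallel.

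\subsection{Statement of results}
\label{sec:results}
Let $d\geq2$, and let $\Lambda\subset\R^d$ be a repetitive Delone set of finite local complexity. We write $\Omega$ for its pattern space, $\varphi_t(\omega)=\omega-t$ for the translation action, and $\mu$ for the invariant probability measure, assumed to be unique. The closed ball of radius $r$ about the origin is $D_r$, and $e(x)=e^{2\pi ix}$.

\begin{definition}[\cite{ST}]
\label{def:RFT}
The set $\Lambda$ is \emph{renormalizable of finite type} (RFT) if $H^*(\Omega;\C)$ is finite dimensional and there are an expanding matrix $A=\exp(\mathfrak a)$ and a $\mu$-preserving homeomorphism $\Phi$ of $\Omega$ such that
\begin{equation}
\label{eqn:conj}
\Phi\circ\varphi_t=\varphi_{At}\circ\Phi\qquad(t\in\R^d).
\end{equation}
We require $\Phi$ to be \emph{local}: for some $r$, the patch $\omega\cap D_r$ determines whether $0\in\Phi(\omega)$.
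\end{definition}

Locality is what makes $\Phi$ act on pattern equivariant functions, and it is used in the same way in \cite[\S4]{ST}, where it is stated as a lemma. We put it in the definition because conjugacies of pattern spaces need not be local \cite{Pe,RS}. Substitution maps are local.

Let $|\lambda_1|\geq\dots\geq|\lambda_d|>1$ be the moduli of the eigenvalues of $A$, and put $\nu_1=\det A$ and $A^s=\exp(s\mathfrak a)$. As in \cite{ST}, the averaging sets are
$$B_T=A^{\sigma\log T}B_0,\qquad \sigma=d/\log\nu_1,$$
so that $\mathrm{Vol}(B_T)=T^d\,\mathrm{Vol}(B_0)$. We call $B_0$ \emph{round} if it is a bounded convex domain whose boundary is smooth and has positive Gaussian curvature everywhere. Errors will be measured by the exponent
$$\beta(\delta)=d\left(1-(1+\delta)\frac{\log|\lambda_d|}{\log\nu_1}\right).$$
The boundary of $B_T$ corresponds to $\delta=0$. If all the $|\lambda_m|$ are equal, then $\beta(\delta)=d-1-\delta$.

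Let $\cC=C^\infty_{tlc}(\Omega)$ be the space of transversally locally constant functions that are smooth along orbits. Let $\cC_m$ be the span of the derivatives $\partial^\alpha u$ with $u\in\cC$ and $|\alpha|=m$. Then $\cC/\cC_1=H^d(\Omega;\C)$. Below the boundary we need the larger quotient
$$\cH=\cC/\cC_d,\qquad\text{with the operator}\qquad \cA[f]=\nu_1[f\circ\Phi].$$
The space $\cH$ is finite dimensional, and each eigenvalue of $\cA$ is an eigenvalue on $H^d(\Omega;\C)$ divided by fewer than $d$ of the $\lambda_m$ (Lemma \ref{lem:H}). Let $\nu_1,\nu_2,\dots$ be the eigenvalues of $\cA$. Choose a Jordan basis, with
$$\cA[\eta_{i,j,k}]=\nu_i[\eta_{i,j,k}]+[\eta_{i,j-1,k}],\qquad[\eta_{i,0,k}]=0,$$
and let $\cD_{i,j,k}(f)$ be the coordinates of $[f]$ in it. Put $s_i=\log|\nu_i|/\log\nu_1$ and
$$I_\delta=\{(i,j,k):ds_i\geq\beta(\delta)\}.$$
We are interested in expansions of the form
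\begin{equation}
\label{eqn:expansion}
\int_{B_T}f\circ\varphi_t(\Lambda_0)\,dt=\sum_{(i,j,k)\in I_\delta}\cD_{i,j,k}(f)\,\Psi_{i,j,k}(T,\Lambda_0)(\log T)^{j-1}T^{ds_i}+O\big(T^{\beta(\delta)}\big)
\end{equation}
for $f\in\cC$ and $T\geq3$, where the functions $\Psi_{i,j,k}$ do not depend on $f$. The implied constant may depend on $f$, $B_0$ and $\delta$, but not on $T$ or $\Lambda_0\in\Omega$. The main theorem of \cite{ST} corresponds to $\delta=0$, for Lipschitz domains, with one more factor $\log T$ in the terms for which $ds_i=\beta(0)$.

Recall that $\Lambda$ is a \emph{Meyer set} if $\Lambda-\Lambda$ is uniformly discrete. To measure the failure of this property, let $\kappa$ be the infimum of the $\kappa'\geq0$ for which there is a $C$ with
\begin{equation}
\label{eqn:kappa}
\#\big((\Lambda-\Lambda)\cap(x+D_1)\big)\leq C\nu_1^{\kappa'k}\qquad\text{for all }k\geq0\text{ and }x\in A^kD_1 .
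\end{equation}
Meyer sets have $\kappa=0$, and $\kappa\leq1$ always (Lemma \ref{lem:kappa}). Set $\gamma_m=\log|\lambda_m|/\log|\lambda_1|$ and $\Delta=\gamma_1+\dots+\gamma_d$, and define
\begin{equation}
\label{eqn:delta}
\delta_\Lambda=\frac12\max_{1/2\leq\tau\leq1}\ \min\Big\{\tau\Delta-1,\ \sum_{m=2}^d\min(\tau\gamma_m,1-\tau)-\kappa\Delta(2\tau-1)\Big\}.
\end{equation}

\begin{theorem}[Uniform deviations below the boundary]
\label{thm:uniform}
Let $\Lambda$ be a RFT Delone set and let $B_0$ be round. For $0<\delta<\delta_\Lambda$, the expansion \eqref{eqn:expansion} holds uniformly in $\Lambda_0\in\Omega$, with bounded functions $\Psi_{i,j,k}$. Moreover $\delta_\Lambda>0$ in each of the following cases:
\begin{enumerate}
\item $\Lambda$ is a Meyer set, and $A$ is arbitrary;
\item $\det A>|\lambda_1|^{(1+\sqrt5)/2}$, and $\Lambda$ is arbitrary.
\end{enumerate}
\end{theorem}

Case (1) contains all RFT cut and project sets and all lattice substitutions. Case (2) contains every $A$ with $|\lambda_1|=|\lambda_2|$, and in particular all self-similar sets. Here are some values.
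\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
$d=2$, Meyer & $\delta_\Lambda=\gamma_2/(4+2\gamma_2)$\\
all $|\lambda_m|$ equal, Meyer & $\delta_\Lambda=(d-1)^2/(4d-2)$\\
all $|\lambda_m|$ equal & $\delta_\Lambda\geq(2d^2-4d+1)/(8d-2)$
\end{tabular}
\end{center}
The next statement involves only the objects of \cite{ST}.

\begin{corollary}
\label{cor:ST}
The functionals $\cD_{i,j,k}$ indexed by $I_0$ are the invariant distributions of \cite{ST}, dual to a Jordan basis of the rapidly expanding subspace of $H^d(\Omega;\C)$. If $\delta_\Lambda>0$ and $B_0$ is round, there is an $\eps>0$ such that \eqref{eqn:expansion} holds uniformly with the sum taken over $I_0$ and with error $O(T^{\beta(0)-\eps})$. In particular, eigenvalues with $ds_i=\beta(0)$ carry no extra logarithm.
\end{corollary}

In mean square no hypothesis on $\Lambda$ or $A$ is needed, and the rates are exact.

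\begin{theorem}[Deviations in mean square]
\label{thm:L2}
Let $\Lambda$ be any RFT Delone set and let $B_0$ be round. For $0<\delta<\frac{d-1}2$, the expansion \eqref{eqn:expansion} holds in $L^2(\mu)$, with $\Psi_{i,j,k}(T,\cdot)$ bounded in $L^2(\mu)$. Suppose that $\cD_{i,j,k}(f)\neq0$ for an index with $ds_i>\beta(\frac{d-1}2)$, and choose such an index with $(|\nu_i|,j)$ lexicographically maximal. Then, for all large $T$,
$$\Big\|\int_{B_T}f\circ\varphi_t\,dt\Big\|_{L^2(\mu)}\asymp(\log T)^{j-1}T^{ds_i}.$$
\end{theorem}

The value $\frac{d-1}2$ cannot be increased (\S\ref{subsec:eigen}). By analogy with the circle problem, one might expect it to be the uniform exponent as well. This is false.

\begin{theorem}[No uniform square root cancellation]
\label{thm:example}
For every $d\geq2$ and $\eps>0$ there are a RFT Meyer set whose matrix $A$ is a pure dilation, a round domain $B_0$, and an $f\in\cC$ on which all the $\cD_{i,j,k}$ vanish, such that
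$$\limsup_{T\to\infty}\ T^{-\frac34(d-1)+\eps}\sup_{\Lambda_0\in\Omega}\Big|\int_{B_T}f\circ\varphi_t(\Lambda_0)\,dt\Big|=\infty .$$
\end{theorem}

So the supremum of the $\delta$ for which \eqref{eqn:expansion} holds uniformly for all self-similar Meyer sets lies between $\frac{(d-1)^2}{4d-2}$ and $\frac{d-1}4$. These numbers differ by $\frac{d-1}{4(2d-1)}<\frac18$.

Two things are not settled here. We do not close this gap. We also do not prove a uniform saving for every RFT set: the sets left out are not Meyer, and have one eigenvalue so dominant that $\det A\leq|\lambda_1|^{(1+\sqrt5)/2}$. For them we have Theorem \ref{thm:L2}, and Theorem \ref{thm:uniform} only when $\kappa\Delta(2-\Delta)<\Delta-1$.

\begin{ques}
Does \eqref{eqn:expansion} hold uniformly, with some $\delta>0$, for every RFT Delone set and every round domain? For self-similar Meyer sets, does it hold for all $\delta<\frac{d-1}4$?
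\end{ques}

\subsection{Context}
The link between deviations of ergodic averages and the action of a renormalization on cohomology comes from the work of Zorich and Forni on translation flows; see \cite{Fo}. For self-similar tilings it was established by Sadun \cite{Sa} and by Bufetov and Solomyak \cite{BS}. The closest earlier result is \cite[Theorem 1]{ST}, which treats self-affine sets. It was later extended to random substitutions \cite{ST2} and to transversally H\"older functions \cite{Tr}. In all these works the error is at least of the order of the boundary, apart from a little-$o$ improvement in \cite{ST} for certain polytopes. For cut and project sets, counts in Euclidean dilates can be studied by Poisson summation \cite{KL}. That tool is not available for a general self-affine set.

Several of our ingredients have precedents. Cohomological eigenvalues divided by powers of the expansion appear as Ruelle resonances in \cite{FGL,Tr}. The telescoping construction of \S\ref{sec:erg} is the usual one for limit cocycles, as in \cite{BS}. The upper bound in Theorem \ref{thm:L2} rests on Kendall's argument for lattice points \cite{Ke}. For self-similar point processes, related bounds on the diffraction near the origin are due to Roca Gonz\'alez \cite{Ro}.

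The main new step is Proposition \ref{prop:bilinear}. We write the function as a sum of translates of finitely many profiles, apply the Cauchy--Schwarz inequality to remove the profiles, and are left with correlations between pieces of the boundary. This is in the spirit of C\'ordoba's proof of the Kakeya maximal inequality \cite{Co}, and of the separation of high and low digits by Mauduit and Rivat \cite{MR}. Oscillation disposes of pairs of pieces that are far apart. The remaining pairs are counted by their displacement, which lies in a rescaled copy of $\Lambda-\Lambda$. By curvature, a given displacement is close to a chord of the boundary only at few places.

\subsection{Organization}
In \S\ref{sec:background} we record what locality says about the structure of patterns. In \S\ref{sec:cohom} we study the space $\cH$. In \S\ref{sec:boundary} we bound the integrals of functions in $\cC_d$ over round sets. Theorems \ref{thm:uniform} and \ref{thm:L2} and Corollary \ref{cor:ST} are deduced in \S\ref{sec:erg}. In \S\ref{sec:ex} we give examples and prove Theorem \ref{thm:example}.

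\section{Delone sets and pattern spaces}
\label{sec:background}
A function $f$ on $\Omega$ has \emph{range} $r$ if $f(\omega)$ depends only on $\omega\cap D_r$. The space $\cC$ consists of the functions of finite range that are smooth along orbits \cite{KP}, \cite[\S3.1]{ST}. These functions and all their derivatives are bounded. We write $Uf=f\circ\Phi$.

Every $\omega\in\Omega$ satisfies $\omega-\omega\subset\Lambda-\Lambda$. We fix $R$ such that every closed ball of radius $R$ meets every $\omega$. We will also use that the singular values of $A^j$ equal $|\lambda_1|^j,\dots,|\lambda_d|^j$ up to factors polynomial in $j$, as the real Jordan form shows.

\begin{lemma}
\label{lem:local}
There is a bounded set $W\ni0$ with the following property. If $\omega$ and $\omega'$ agree on $E+W$, where $E\subset\R^d$, then $\Phi^k\omega$ and $\Phi^k\omega'$ agree on $A^kE+W$ for all $k\geq0$. Consequently, for $f\in\cC$ the functions $U^kf$, $k\geq0$, belong to $\cC$ and have a common range $r_f$.
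\end{lemma}
\begin{proof}
By locality and \eqref{eqn:conj}, agreement on $E+D_r$ implies that the images under $\Phi$ agree on $AE$. Let $W$ be a large ball for a norm in which $A^{-1}$ is a strict contraction, so that $A^{-1}W+D_r\subset W$. Agreement on $E+W$ then gives agreement of the images on $A(E+A^{-1}W)=AE+W$. Now iterate. If $f$ has range $r'$, then $U^kf(\omega)$ depends only on $\omega\cap(A^{-k}D_{r'}+W)$, and these sets are uniformly bounded.
\end{proof}

\begin{lemma}
\label{lem:tiles}
For $f\in\cC$ there is an $L$ such that, for all $0\leq j\leq n$ and $\omega\in\Omega$,
$$U^nf(\varphi_z\omega)=\sum_{l=1}^L\sum_{p\in P_l}b_l\big(A^j(z-p)\big)\qquad\text{for almost every }z\in\R^d,$$
where $P_l\subset A^{-j}(\Phi^j\omega)$, and the $b_l$ are supported in $D_R$ and bounded by $\|f\|_\infty$.
\end{lemma}
\begin{proof}
Put $\omega'=\Phi^j\omega$ and $G=U^{n-j}f$. The left side equals $G(\varphi_{A^jz}\omega')$. The Voronoi cell of a point $x\in\omega'$ lies in $x+D_R$. The cell, and the restriction of $t\mapsto G(\varphi_t\omega')$ to it, are determined up to translation by the patch $(\omega'-x)\cap D_{2R+r_f}$. There are finitely many such patches. Sort the points of $\omega'$ accordingly.
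\end{proof}

\begin{lemma}
\label{lem:kappa}
We have $\kappa\leq1$ and $\delta_\Lambda\leq\frac{d-1}4$. If $\kappa\Delta(2-\Delta)<\Delta-1$, then $\delta_\Lambda>0$. This holds in both cases of Theorem \ref{thm:uniform}.
\end{lemma}
\begin{proof}
Choose $c$ with $D_1\subset A^kD_c$ for all $k\geq0$. By finite local complexity there are $\omega_1,\dots,\omega_N\in\Omega$ such that every pattern agrees on $D_{c+1}+W$ with some $\varphi_z\omega_l$, where $|z|\leq R$. Let $x\in A^kD_1$ and $w\in(\Lambda-\Lambda)\cap(x+D_1)$. Some translate $\omega$ of $\Lambda$ contains $0$ and $w$, and both points lie in $A^kD_{c+1}$. Apply Lemma \ref{lem:local} to $\Phi^{-k}\omega$. We find that $\omega$ agrees on $A^kD_{c+1}$ with $\Phi^k\omega_l-A^kz$, for some $l$ and some $|z|\leq R$. Thus $w=p'-p$, with $p,p'\in\Phi^k\omega_l$ and $p\in A^kD_R$. There are $O(\nu_1^k)$ choices of $(l,p)$, and for each of them $O(1)$ choices of $p'\in p+x+D_1$. Hence $\kappa\leq1$.

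The second entry in \eqref{eqn:delta} is at most $(d-1)(1-\tau)$, so $\delta_\Lambda\leq\frac{d-1}4$. If $\Delta>2$, both entries are positive at $\tau=\frac12$. If $\Delta\leq2$, take $\tau=1/\Delta<1$. The first entry vanishes. For $m\geq2$ we have $\tau\gamma_m\leq\tau(\Delta-1)=1-\tau$, so the second entry equals $(\Delta-1)/\Delta-\kappa(2-\Delta)$, which is positive. A slightly larger $\tau$ makes both entries positive.

Finally, the hypothesis holds if $\kappa=0$, since $\Delta>1$. Since $\kappa\leq1$, it also holds if $\Delta^2-\Delta-1>0$. As $\det A=|\lambda_1|^\Delta$, this is case (2).
\end{proof}

\section{Cohomology and renormalization}
\label{sec:cohom}
The map $f\mapsto f\,dt_1\wedge\dots\wedge dt_d$ identifies $\cC/\cC_1$ with $H^d(\Omega;\C)$, and under it the induced action of $\Phi$ becomes $\nu_1U$ \cite[\S\S3--4]{ST}. Differentiating \eqref{eqn:conj} gives
\begin{equation}
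\label{eqn:commute}
U\partial_v=\partial_{A^{-1}v}U\qquad(v\in\R^d).
\end{equation}
So $U$ preserves each $\cC_m$. Moreover, for $f\in\cC_d$ there are finitely many $u_l\in\cC$ such that, for all $n\geq0$,
\begin{equation}
\label{eqn:derivs}
U^nf=\sum_{|\alpha|=d}\sum_lc_{\alpha,l}(n)\,\partial^\alpha U^nu_l,\qquad|c_{\alpha,l}(n)|\leq C\|A^{-n}\|^d .
\end{equation}
Let $H_0\subset H^d(\Omega;\C)$ be the subspace of classes of functions of mean zero. It is invariant, since $\Phi$ preserves $\mu$.

\begin{lemma}
\label{lem:H}
The space $\cH$ is finite dimensional. Every eigenvalue of $\cA$ on $\cC_1/\cC_d$ has the form $\nu/(\lambda_{m_1}\cdots\lambda_{m_k})$, where $1\leq k<d$ and $\nu$ is an eigenvalue of $\nu_1U$ on $H_0$.
\end{lemma}
\begin{proof}
For $k\geq1$, the rule $v_1\cdots v_k\otimes[u]\mapsto[\partial_{v_1}\cdots\partial_{v_k}u]$ defines a linear map
$$\mathrm{Sym}^k(\C^d)\otimes H_0\longrightarrow\cC_k/\cC_{k+1}.$$
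It is onto, because derivatives annihilate constants. By \eqref{eqn:commute} it intertwines $\mathrm{Sym}^k(A^{-1})\otimes U$ with $U$. Both claims follow from the filtration $\cC\supset\cC_1\supset\dots\supset\cC_d$.
\end{proof}

For a function $F$ on $\Omega$ and $\psi\in L^1(\R^d)$, put
$$J(F,\psi)(\omega)=\int\psi(z)F(\varphi_z\omega)\,dz,\qquad J_s(F)=J(F,\one_{A^sB_0}).$$
Write $\sigma\log T=n+s$ with $n\in\Z_{\geq0}$ and $0\leq s<1$. Then $T^d=\nu_1^{n+s}$, and a change of variables gives
\begin{equation}
\label{eqn:renorm}
\int_{B_T}f(\varphi_t\omega)\,dt=\nu_1^n\,J_s(U^nf)(\Phi^{-n}\omega).
\end{equation}

\section{Averaging sets and coboundaries}
\label{sec:boundary}
\subsection{Boundary kernels}
Take Euclidean coordinates $z=(x,y)\in\R^{d-1}\times\R$, and write $v=(v',v_d)$ in the same way. Fix the following data:
\begin{itemize}
\item an open ball $O\subset\R^{d-1}$, and a smooth function $h$ on $\overline O$ with positive definite Hessian;
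\item an amplitude $a\in C_c^\infty(O\times\R)$;
\item a Schwartz function $Q$ on $\R$ whose Fourier transform is supported in $\{\frac12\leq|\xi|\leq2\}$.
\end{itemize}
Put $\rho(z)=y-h(x)$. For $K\geq2$, the associated \emph{boundary kernel} is
$$\chi_K(z)=a(z)\,Q(K\rho(z)).$$
The constants below are uniform when the data range over bounded sets, with the Hessian bounded from below. Let $H_v(z)=\chi_K(z)\overline{\chi_K(z+v)}$.

\begin{lemma}
\label{lem:corr}
\begin{enumerate}
\item $\|H_v\|_{L^1}\leq CK^{-1}(1+K|v|)^{-1}$.
\item There is a $C_0$ such that, for every $N$, we have $|\widehat{H_v}(\xi)|\leq C_N(K|v|)^{-N}$ whenever $v\neq0$ and $K|v|\geq C_0|\xi|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $v=0$ of (1) is clear, so let $v\ne0$. On the support of $H_v$, the point $x$ lies in the convex set $O_v=O\cap(O-v')$. The function
$$m_v(x)=\rho(z+v)-\rho(z)=v_d-h(x+v')+h(x)$$
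does not depend on $y$. Integrating in $y$ first,
\begin{equation}
\label{eqn:L1}
\|H_v\|_{L^1}\leq CK^{-1}\int_{O_v}(1+K|m_v(x)|)^{-2}\,dx .
\end{equation}
Fix $c>0$ so small that $|v'|\leq c|v|$ implies $|m_v|\geq|v|/2$ on $O_v$. For such $v$, (1) follows from \eqref{eqn:L1}. Also, one of $|\rho(z)|$ and $|\rho(z+v)|$ is at least $|v|/4$. So $|H_v|\leq C_N(K|v|)^{-N}$, which gives (2).

Suppose now that $|v'|>c|v|$. By convexity, the derivative of $-m_v$ in the direction $v'/|v'|$ is at least $c'|v|$ on $O_v$. Integrating along that direction bounds the integral in \eqref{eqn:L1} by $C/(K|v|)$. It is also at most $C$, and (1) follows.

By Fourier inversion, $\widehat{H_v}(\xi)$ is an integral, against $\widehat Q(s)\overline{\widehat Q(s')}\,ds\,ds'$, of
$$\int a(z)\overline{a(z+v)}\,e\big(K\phi(z)-\xi\cdot z\big)\,dz,\qquad\phi(z)=s\rho(z)-s'\rho(z+v).$$
Write
$$\nabla\phi(z)=(s-s')\nabla\rho(z)+s'\big(\nabla\rho(z)-\nabla\rho(z+v)\big).$$
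The first vector has $y$-component $s-s'$ and length $O(|s-s'|)$. The second has $y$-component zero and length comparable to $|v'|$, since $|s'|\geq\frac12$ and the Hessian is definite. Hence $|\nabla\phi|\geq c''\ell$, where $\ell=|s-s'|+|v'|\geq c|v|$. The same formula shows that the derivatives of $\phi$ of each positive order are $O(\ell)$. If $C_0$ is large, the gradient of the full phase therefore has length at least $c''K\ell/2$. Repeated integration by parts gives the bound $C_N(K\ell)^{-N}$.
\end{proof}

\subsection{A bilinear estimate}
The trivial bound for $J(U^nf,\chi_K)$ is $O(K^{-1})$. This is the source of the boundary effect, and we now improve it.

\begin{proposition}
\label{prop:bilinear}
Let $f\in\cC$ and $0<\delta<\delta_\Lambda$. There is a $C$ such that
$$\|J(U^nf,\chi_K)\|_\infty\leq CK^{-1-\delta}\qquad\text{for all }n\geq0\text{ and }K\geq2 .$$
\end{proposition}
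\begin{proof}
Let $\tau$ attain the maximum in \eqref{eqn:delta}. Since $\delta_\Lambda>0$, we have $\tau<1$. Fix a small $\eps>0$ with $2\eps<1-\tau$. We may assume that $K$ is large. Put
$$j=\left\lfloor\frac{\tau\log K}{\log|\lambda_1|}\right\rfloor,\qquad V=K^{\tau-1+\eps}.$$
Then $\nu_1^j\asymp K^{\tau\Delta}$, and the singular values of $A^j$ are $K^{\tau\gamma_m+o(1)}$. Fix $\omega$, and let $F(z)=U^nf(\varphi_z\omega)$.

If $n<j$, the derivatives of $F$ of order at most $N$ are $O(K^{N(\tau+\eps)})$. The function $Q$ is the $N$-th derivative of a Schwartz function. Integrating by parts $N$ times in $y$ gives $\int\chi_KF=O(K^{-N(1-\tau-\eps)})$, which suffices. So assume that $n\geq j$.

\emph{Step 1: removing the profile.} By Lemma \ref{lem:tiles} it is enough to bound
$$I=\int b(A^jw)\sum_{p\in P}\chi_K(p+w)\,dw,$$
where $P\subset A^{-j}(\Phi^j\omega)$, and $b$ is supported in $D_R$ and bounded by $\|f\|_\infty$. Only points $p$ in a fixed bounded set contribute. Discarding the others, we have $\#P\leq C\nu_1^j\leq CK^d$. Fix a Schwartz function $\psi\geq0$ with $\psi\geq1$ on $D_R$ and with $\widehat\psi$ supported in $D_1$. By Cauchy--Schwarz,
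\begin{equation}
\label{eqn:CS}
\begin{split}
|I|^2&\leq C\nu_1^{-j}\int\psi(A^jw)\Big|\sum_{p\in P}\chi_K(p+w)\Big|^2dw\\
&=C\nu_1^{-j}\sum_{p,p'\in P}\int\psi\big(A^j(z-p)\big)H_{p'-p}(z)\,dz .
\end{split}
\end{equation}

\emph{Step 2: distant pairs.} The Fourier transform of $z\mapsto\psi(A^j(z-p))$ has $L^1$ norm $\|\widehat\psi\|_{L^1}$ and is supported in $\{|\xi|\leq\|A^j\|\}$. If $|p'-p|>V$, then $K|p'-p|\geq K^{\tau+\eps}\geq C_0\|A^j\|$. By Parseval's formula and Lemma \ref{lem:corr}(2), the term of such a pair in \eqref{eqn:CS} is $O(K^{-N})$ for every $N$. There are $O(K^{2d})$ pairs, so the same is true of their sum.

\emph{Step 3: close pairs.} Group the remaining pairs by $v=p'-p$. This vector is zero or belongs to
$$\mathcal V=\{v\in A^{-j}(\Lambda-\Lambda):0<|v|\leq V\}.$$
The set $A^jP$ is uniformly discrete, so $\sum_{p\in P}\psi(A^j(z-p))\leq C$ for all $z$. The pairs with a given $v$ therefore contribute at most $C\|H_v\|_{L^1}$ to the double sum. By Lemma \ref{lem:corr}(1),
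\begin{equation}
\label{eqn:twoterms}
K^2|I|^2\leq CK\nu_1^{-j}+C\nu_1^{-j}\sum_{v\in\mathcal V}|v|^{-1}+O(K^{-N}).
\end{equation}
The first term is $O(K^{1-\tau\Delta})$.

\emph{Step 4: counting displacements.} Let $i=\lfloor(1-\tau-2\eps)\log K/\log|\lambda_1|\rfloor$. Then $0\leq i\leq j$ and $\|A^i\|\leq1/V$, so $A^jD_V\subset A^{j-i}D_1$. By \eqref{eqn:kappa}, a unit ball centered in $A^jD_V$ contains at most
$$C\nu_1^{(\kappa+\eps)(j-i)}\leq K^{\kappa\Delta(2\tau-1)+O(\eps)}$$
points of $\Lambda-\Lambda$. For $r\leq V$, the ellipsoid $A^jD_r$ is covered by $K^\eps\prod_{m=1}^d(1+rK^{\tau\gamma_m})$ unit balls centered in it.

Every $v\in\mathcal V$ has $|v|\geq c/\|A^j\|\geq K^{-\tau-\eps}$. So $\mathcal V$ is covered by $O(\log K)$ shells $\{r/2<|v|\leq r\}$ with $K^{-\tau-\eps}\leq r\leq V$. For these $r$ we have $r^{-1}(1+rK^{\tau})\leq2K^{\tau+\eps}$. Summing over the shells, and using $\nu_1^{-j}\asymp\prod_mK^{-\tau\gamma_m}$ and $\gamma_1=1$, we get
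$$\nu_1^{-j}\sum_{v\in\mathcal V}|v|^{-1}\leq K^{\kappa\Delta(2\tau-1)+O(\eps)}\prod_{m=2}^d\big(K^{-\tau\gamma_m}+K^{\tau-1}\big).$$
By \eqref{eqn:twoterms} and the choice of $\tau$, it follows that $K^2|I|^2\leq K^{-2\delta_\Lambda+O(\eps)}$. Take $\eps$ small.
\end{proof}

\subsection{Coboundaries of order $d$}
\begin{proposition}
\label{prop:cbdry}
Let $B_0$ be round and let $f\in\cC_d$. Uniformly in $n\geq0$ and $s\in[0,1]$,
\begin{enumerate}
\item $\|J_s(U^nf)\|_\infty\leq C\|A^{-n}\|^{1+\delta}$ for each $0<\delta<\delta_\Lambda$;
\item $\|J_s(U^nf)\|_{L^2(\mu)}\leq C\|A^{-n}\|^{(d+1)/2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $B=A^sB_0$. These domains form a compact family, so all choices below can be made with bounds independent of $s$.

(1) Let $\phi$ be a Schwartz function on $\R$ with $\widehat\phi=1$ on $[-1,1]$ and $\widehat\phi=0$ outside $[-2,2]$. Put $\Theta=\one_{(0,\infty)}*\phi$ and $Q(y)=\Theta(y)-\Theta(y/2)$. Then $Q$ is a Schwartz function, $\widehat Q$ is supported in $\{\frac12\leq|\xi|\leq2\}$, and
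$$\one_{(0,\infty)}(y)=\Theta(y)+\sum_{K=2,4,8,\dots}Q(Ky)\qquad(y\neq0),$$
with bounded partial sums. Near a boundary point, $B$ has the form $\{y>h(x)\}$ in suitable Euclidean coordinates, with $h$ as above. A partition of unity therefore writes $\one_B$ as a function in $C_c^\infty(\R^d)$ plus finitely many series $\sum_K\chi_K$ of boundary kernels.

Put $\eps_n=\|A^{-n}\|$. By \eqref{eqn:derivs} and integration by parts, the smooth function contributes $O(\eps_n^d)$. Proposition \ref{prop:bilinear} gives $J(U^nf,\chi_K)=O(K^{-1-\delta})$. On the other hand, for $|\alpha|=d$ we have
$$\partial^\alpha\chi_K=\sum_{l=0}^dK^la_l\,Q^{(l)}(K\rho),$$
with amplitudes $a_l$ independent of $K$, and each $a_lQ^{(l)}(K\rho)$ is again a boundary kernel. Integrate by parts in \eqref{eqn:derivs} and apply Proposition \ref{prop:bilinear} to the $u_l$. This gives the second bound $O((K\eps_n)^dK^{-1-\delta})$. As $1+\delta<d$,
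$$\|J_s(U^nf)\|_\infty\leq C\eps_n^d+C\sum_{K=2,4,\dots}\min\{1,(K\eps_n)^d\}K^{-1-\delta}\leq C\eps_n^{1+\delta}.$$

(2) We may take $f=\partial^\alpha u$ with $|\alpha|=d$. Let $\sigma_u$ be the spectral measure of $u$ for the translation action. All its moments are finite, since $u$ is smooth along orbits. For a round domain, $|\widehat{\one_B}(\xi)|\leq C|\xi|^{-(d+1)/2}$ \cite{He}. Also $|(A^n)^{\mathsf T}\xi|\geq|\xi|/\eps_n$. Since $\Phi$ preserves $\mu$, the spectral theorem gives
$$\|J_s(U^nf)\|_{L^2}^2=\int\big|\widehat{\one_B}\big((A^n)^{\mathsf T}\xi\big)\big|^2\,|(2\pi\xi)^\alpha|^2\,d\sigma_u(\xi)\leq C\eps_n^{d+1}\int|\xi|^{d-1}\,d\sigma_u(\xi).\qedhere$$
\end{proof}

\section{Growth of ergodic integrals}
\label{sec:erg}
\subsection{The expansion}
We treat the two theorems together. Either $\|\cdot\|$ is the supremum norm and $\delta_*=\delta_\Lambda$, or it is the $L^2(\mu)$ norm and $\delta_*=\frac{d-1}2$. Fix $0<\delta<\delta_*$ and put $\vartheta=|\lambda_d|^{-1-\delta}$. By Proposition \ref{prop:cbdry}, used with a slightly larger $\delta$, there is a $\vartheta_1<\vartheta$ such that
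\begin{equation}
\label{eqn:decay}
\|J_s(U^nu)\|\leq C_u\vartheta_1^n\qquad(u\in\cC_d,\ n\geq0,\ 0\leq s\leq1).
\end{equation}

Let $M=\nu_1^{-1}\cA$ be the map induced by $U$ on $\cH$. Write $\cH=\cH^+\oplus\cH^-$, where $\cH^+$ is spanned by the basis vectors indexed by $I_\delta$ and $\cH^-$ by the others. The eigenvalues of $M$ have modulus at least $\vartheta$ on $\cH^+$ and less than $\vartheta$ on $\cH^-$. Choose a linear section $\iota:\cH\to\cC$ of the quotient map, and let $\mathcal R=U\iota-\iota M$. This map takes values in a finite dimensional subspace of $\cC_d$, and
\begin{equation}
\label{eqn:telescope}
U^n\iota c=\iota M^nc+\sum_{k=0}^{n-1}U^k\mathcal RM^{n-1-k}c\qquad(c\in\cH).
\end{equation}
For $c\in\cH^+$ define
\begin{equation}
\label{eqn:X}
X_s(c)=\lim_{n\to\infty}J_s(U^n\iota M^{-n}c)=J_s(\iota c)+\sum_{k\geq0}J_s(U^k\mathcal RM^{-1-k}c).
\end{equation}
By \eqref{eqn:decay} the series converges in norm, uniformly in $s\in[0,1]$. So $X_s$ is linear in $c$ and norm continuous in $s$.

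\begin{proof}[Proof of Theorem \ref{thm:uniform} and of the expansion in Theorem \ref{thm:L2}]
Write $f=\iota c^++\iota c^-+u$, with $c^\pm\in\cH^\pm$ and $u\in\cC_d$. By \eqref{eqn:decay} and \eqref{eqn:telescope}, both $J_s(U^nu)$ and $J_s(U^n\iota c^-)$ have norm $O(\vartheta^n)$. By \eqref{eqn:telescope} and \eqref{eqn:X},
$$X_s(M^nc^+)-J_s(U^n\iota c^+)=\sum_{k\geq n}J_s(U^k\mathcal RM^{n-1-k}c^+),$$
which has norm $O(\vartheta_1^n)$. Since $(\nu_1\vartheta)^n\asymp T^{\beta(\delta)}$, formula \eqref{eqn:renorm} gives
\begin{equation}
\label{eqn:main}
\Big\|\int_{B_T}f\circ\varphi_t\,dt-X_s(\cA^nc^+)\circ\Phi^{-n}\Big\|\leq CT^{\beta(\delta)}.
\end{equation}
This is \eqref{eqn:expansion}, with
$$\Psi_{i,j,k}(T,\cdot)=\frac{X_s(\cA^n[\eta_{i,j,k}])\circ\Phi^{-n}}{(\log T)^{j-1}T^{ds_i}}.$$
These functions are bounded in norm, because $|\cA^n[\eta_{i,j,k}]|\leq C(1+n)^{j-1}|\nu_i|^n$ and $T^{ds_i}=|\nu_i|^{n+s}$. The positivity of $\delta_\Lambda$ was shown in Lemma \ref{lem:kappa}.
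\end{proof}

\subsection{Lower bounds}
We now work with the $L^2$ norm.

\begin{lemma}
\label{lem:inj}
For each $s\in[0,1]$, the map $X_s:\cH^+\to L^2(\mu)$ is injective.
\end{lemma}
\begin{proof}
Let $c\in\cH^+$. By \eqref{eqn:derivs}, $\sum_{k<n}U^k\mathcal RM^{-1-k}c=\sum_{|\alpha|=d}\partial^\alpha v_{\alpha,n}$, where the functions $v_{\alpha,n}$ converge uniformly as $n\to\infty$, because $\vartheta>|\lambda_d|^{-d}$. By Lemma \ref{lem:local} they have a common range. So their limits $v_\alpha$ are continuous and have finite range. For a Schwartz function $\psi$ we obtain the uniform limit
\begin{equation}
\label{eqn:Xpsi}
X(c,\psi):=\lim_{n\to\infty}J(U^n\iota M^{-n}c,\psi)=J(\iota c,\psi)+\sum_{|\alpha|=d}\partial^\alpha J(v_\alpha,\psi).
\end{equation}
It is a continuous function on $\Omega$ and depends continuously on $\psi$. The definition as a limit gives
\begin{equation}
\label{eqn:equiv}
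X(c,\psi*\one_{A^sB_0})=J(X_s(c),\psi),\qquad X(Mc,\psi)=X(c,\psi')\circ\Phi,
\end{equation}
where $\widehat{\psi'}(\xi)=\widehat\psi(A^{\mathsf T}\xi)$.

Let $\mathcal N$ be the subspace of those $c\in\cH^+$ for which there is an $\eps>0$ such that $X(c,\psi)=0$ whenever $\widehat\psi$ is supported in $D_\eps$. The Fourier transform of $\one_{A^sB_0}$ does not vanish near the origin, and $\mu$ has full support. So the first identity in \eqref{eqn:equiv} shows that $\ker X_s\subset\mathcal N$. The second shows that $M\mathcal N\subset\mathcal N$, and hence $M\mathcal N=\mathcal N$. Since $\mathcal N$ is finite dimensional, one $\eps$ serves for all its elements.

Let $c\in\mathcal N$, and let $\widehat\psi$ have compact support. Writing $c=M^nc'$ with $n$ large and iterating the second identity, we get $X(c,\psi)=0$. By density this holds for every Schwartz function $\psi$.

Now take $\psi\in C_c^\infty(\R^d)$ with integral $1$ and with vanishing moments of orders $1,\dots,d-1$. Then $J(v_\alpha,\psi)\in\cC$, so \eqref{eqn:Xpsi} gives $J(\iota c,\psi)\in\cC_d$. Taylor's formula with integral remainder gives $J(\iota c,\psi)-\iota c\in\cC_d$. Hence $\iota c\in\cC_d$, that is, $c=0$.
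\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:L2}]
Choose $\delta<\frac{d-1}2$ with $\beta(\delta)<ds_i$. By Lemma \ref{lem:inj} and continuity in $s$, we have $\|X_s(c)\|_{L^2}\asymp|c|$ on $\cH^+$, uniformly in $s\in[0,1]$. The Jordan form gives $|\cA^nc^+|\asymp n^{j-1}|\nu_i|^n$ for large $n$. Now apply \eqref{eqn:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ST}]
Every eigenvalue $\nu$ of $\nu_1U$ on $H_0$ satisfies $|\nu|<\nu_1$. Otherwise, let $f$ be a function of mean zero representing an eigenvector. Its class in $\cH$ has a nonzero component in the generalized eigenspace of $\nu$. Theorem \ref{thm:L2} then gives $\|\int_{B_T}f\circ\varphi_t\,dt\|_{L^2}\geq cT^d$, contradicting the mean ergodic theorem.

By Lemma \ref{lem:H}, the spectral radius of $\cA$ on $\cC_1/\cC_d$ is therefore less than $\nu_1/|\lambda_d|$. The set $I_0$ corresponds to the eigenvalues of modulus at least $\nu_1/|\lambda_d|$. So the basis vectors indexed by $I_0$ project to a Jordan basis for the corresponding part of $H^d(\Omega;\C)$, which is the rapidly expanding subspace of \cite{ST}. Their coordinate functionals vanish on $\cC_1$. They are invariant, because $f\circ\varphi_t-f\in\cC_1$. Finally, $I_\delta=I_0$ for small $\delta>0$, and we apply Theorem \ref{thm:uniform}.
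\end{proof}

\section{Examples and applications}
\label{sec:ex}
\subsection{Cut and project sets}
Cut and project sets are Meyer sets \cite{Mo}. So Theorem \ref{thm:uniform} applies to every RFT cut and project set, in any codimension and for any expansion. The vertex sets of the Penrose and Ammann--Beenker tilings have $\delta_\Lambda=\frac16$. Both have eigenvalues exactly on the threshold $ds_i=\beta(0)=1$ \cite[\S9]{ST}. For round domains, the terms of these eigenvalues lose their extra logarithm, and the remainder in \eqref{eqn:expansion} is $O(T^{5/6+\eps})$ instead of $O(T)$.

\subsection{Products and eigenfunctions}
\label{subsec:eigen}
Consider a primitive aperiodic substitution of constant length $q$, acting on tilings of $\R$ by labelled unit intervals. Mark a tile with center $x$ and label $c$ by the two points $x$ and $x+\eps_c$, where the $\eps_c\in(0,\frac14)$ are distinct rational numbers. The tiling can be recovered locally from these points.

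The product of $d$ such sets, with lengths $q_1\geq\dots\geq q_d$, is contained in a lattice and so is a Meyer set. It is RFT with $A=\mathrm{diag}(q_1,\dots,q_d)$: the substitution map is a homeomorphism by \cite{So}, and the cohomology is finite dimensional by \cite{AP}; see \cite[\S7]{ST}. Its pattern space is the product of the one-dimensional ones.

For a tiling $\omega$ of $\R$ put $G(\omega)=e(-x)$, where $x$ is the center of any tile. Then $G(\omega-t)=e(t)G(\omega)$. The function $f(\omega_1,\dots,\omega_d)=G(\omega_d)$ satisfies $\partial_df=2\pi if$, so it lies in $\cC_d$. At every point of $\Omega$,
$$\Big|\int_{B_T}f\circ\varphi_t\,dt\Big|=T^d\,\big|\widehat{\one_{B_0}}\big(0,\dots,0,q_d^{\sigma\log T}\big)\big|.$$
Along a sequence of $T$, this is of order $T^{\beta(0)}$ for a cube and of order $T^{\beta((d-1)/2)}$ for a ball. So the curvature hypothesis cannot be dropped, and the range of $\delta$ in Theorem \ref{thm:L2} cannot be extended beyond $\frac{d-1}2$.

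\subsection{A substitution that resonates with a paraboloid}
Let $q$ be a large odd integer. Put $E=\{X\in\Z:|X|\leq q/100\}$, $N=\#E$ and $u(X)=e(X^2/q)$. For $X\in\Z$ define
$$u_k(X)=\prod_{i<k}u(X_i)\quad\text{if }X=\sum_{i<k}X_iq^i\text{ with all }X_i\in E,$$
and $u_k(X)=0$ otherwise. Fix a smooth $\psi\geq0$ of integral $1$, supported in $I=[-\frac1{50},\frac1{50}]$. Let
$$W_n(t)=\sum_Xu_{2n}(X)\psi(t-X),\qquad S_n=\int W_n(t)\,e(t^2/q^{2n})\,dt .$$
The phase $t^2/q^{2n}$ couples the $i$-th digit of $t$ mainly with the $(2n-1-i)$-th. The weight $u$ is chosen so that each such pair of digits contributes about $q^{3/2}$ to $S_n$, rather than $q$.

\begin{lemma}
\label{lem:chirp}
If $q$ is large enough, then $|S_n|\geq\frac12(q^{3/2}/300)^n$ for all $n\geq1$.
\end{lemma}
\begin{proof}
Let $\widehat u(\theta)=\sum_{Y\in E}u(Y)e(Y\theta)$. For $X\in E$, $s\in I$ and $\phi\in C^1(I)$, put
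$$w_X(s)=\frac{u(X)}{N\sqrt q}\,\widehat u\Big(\frac{2(X+s)}q\Big),\qquad\mathcal L\phi(s)=\sum_{X\in E}w_X(s)\,\phi\Big(\frac{X+s}q\Big).$$
On the support of $W_n$ write $t=q^nY+X+s$, where $X$ and $Y$ have $n$ digits in $E$ and $s\in I$. Let $s_0=s$ and $s_{k+1}=(X_k+s_k)/q$. Then $s_k\equiv(X+s)/q^k$ modulo $1$, with equality for $k=n$, and
$$e(t^2/q^{2n})=e\big(2Y(X+s)/q^n\big)\,e(s_n^2).$$
The sum over $Y$ factors over its digits, and gives $\prod_{k=1}^n\widehat u(2s_k)$. Hence
\begin{equation}
\label{eqn:transfer}
S_n=(N\sqrt q)^n\int\psi(s)\,\mathcal L^n\phi_0(s)\,ds,\qquad\phi_0(s)=e(s^2).
\end{equation}

The numbers $2X$ with $X\in E$ are distinct modulo $q$. Plancherel's identity on $\Z/q\Z$ and Cauchy--Schwarz therefore give
$$\sum_X|w_X(s)|\leq1,\qquad\sum_X|w_X'(s)|\leq\frac{4\pi}{100}<0.13 .$$
Next,
$$\sum_Xw_X(0)=\frac1{N\sqrt q}\sum_{X,Y\in E}e\Big(\frac{(X+Y)^2}q\Big)=\frac1N\sum_{l=0}^{N-1}\frac1{\sqrt q}\sum_{|Z|\leq l}e\Big(\frac{Z^2}q\Big).$$
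In the last sum the derivative of the phase is monotone and at most $\frac1{20}$ in absolute value. So that sum equals $\int_{-l}^le(t^2/q)\,dt+O(1)$, by van der Corput's lemma \cite[Lemma 4.8]{Ti}. Hence $\sum_Xw_X(0)$ tends to $\int_\R e(t^2)\,dt$ as $q\to\infty$. This limit has modulus $2^{-1/2}$, so $|\sum_Xw_X(0)|\geq\frac12$ for large $q$.

Call $\phi$ \emph{flat} if $\sup_I|\phi'|\leq|\phi(0)|$. A flat function satisfies $|\phi-\phi(0)|\leq0.02\,|\phi(0)|$ on $I$. The bounds above then give
$$|\mathcal L\phi(0)|\geq0.48\,|\phi(0)|,\qquad\sup_I|(\mathcal L\phi)'|\leq(0.13\cdot1.02+q^{-1})\,|\phi(0)| .$$
So $\mathcal L\phi$ is flat. Since $\phi_0$ is flat, \eqref{eqn:transfer} gives $|S_n|\geq0.98\,(0.48N\sqrt q)^n$. Finally, $N\geq q/100$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take as alphabet the $q$-th roots of unity together with $0$. We define a substitution $\zeta$ of length $q$, with positions indexed by the integers $|X|\leq\frac{q-1}2$. For $X\in E$ let $\zeta(c)_X=c\,u(X)$. The other positions are filled independently of $c$, in such a way that they contain the words $0^{2d+1}$ and $0^d10^d$. Viewing letters as complex numbers, induction on $k$ gives
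\begin{equation}
\label{eqn:difference}
\zeta^k(1)_X-\zeta^k(0)_X=u_k(X).
\end{equation}
Each word $\zeta(c)$ contains $0$, $1$, $c$ and $c\,e(1/q)$, so $\zeta$ is primitive. The legal words $\zeta^k(0^{2d+1})$ and $\zeta^k(0^d10^d)$ are distinct, have the same length, and begin with the same $q^k$ letters. For large $k$ this is impossible in a periodic sequence, so $\zeta$ is aperiodic.

Let $\Lambda$ be the $d$-fold product built from $\zeta$ as in \S\ref{subsec:eigen}. Then $A=q\,\mathrm{Id}$ and $B_T=TB_0$. For a tiling $\omega$ of $\R$ with tile centers $x$ and labels $c_x$, put $F(\omega)=\sum_xc_x\psi(-x)$. Define
$$f(\omega_1,\dots,\omega_d)=F(\omega_1)\cdots F(\omega_{d-1})\,G(\omega_d).$$
Again $\partial_df=2\pi if$. So $f\in\cC_d$, and all the $\cD_{i,j,k}$ vanish on $f$.

For $b\in\{d,d+\frac12\}$, consider the lens $\{|x|^2<y<b-|x|^2\}$ in $\R^{d-1}\times\R$. Smoothing its edge gives a round domain $B^b$ that is contained in the lens and coincides with it over the cube $[-\frac12,\frac12]^{d-1}$. On $B^b$ we have $|x|\leq d$.

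Let $T=q^{2n}$. Let $\omega^0$ and $\omega^1$ be tilings that contain $\zeta^{2n}(0^{2d+1})$ and $\zeta^{2n}(0^d10^d)$, respectively, centered at the origin. By \eqref{eqn:difference},
$$F(\omega^1-t)-F(\omega^0-t)=W_n(t)\qquad(|t|\leq dT),$$
and $W_n$ is supported in $[-T/2,T/2]$. Form the alternating sum of the integrals of $f$ over $TB^b$ at the $2^{d-1}$ points $(\omega^{i_1},\dots,\omega^{i_{d-1}},\omega^0)$, where $i_m\in\{0,1\}$. It equals
$$\int\prod_{m=1}^{d-1}W_n(x_m)\int_{|x|^2/T}^{bT-|x|^2/T}e(y)\,dy\,dx=\frac{e(bT)\,\widetilde S_n^{\,d-1}-S_n^{d-1}}{2\pi i},$$
where $\widetilde S_n=\int W_n(t)e(-t^2/T)\,dt$. Since $T$ is odd, $e(bT)$ equals $1$ for one value of $b$ and $-1$ for the other. So for one of the two values the alternating sum has modulus at least $|S_n|^{d-1}/2\pi$.

One value of $b$ works for infinitely many $n$; let $B_0=B^b$ for that value. For these $n$, Lemma \ref{lem:chirp} gives
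$$\sup_{\Lambda_0\in\Omega}\Big|\int_{B_T}f\circ\varphi_t(\Lambda_0)\,dt\Big|\geq c_d\,T^{(d-1)(\frac34-\eps_q)},\qquad\eps_q=\frac{\log300}{2\log q}.$$
It remains to take $q$ so large that $(d-1)\eps_q<\eps$.
\end{proof}

\end{document}
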